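\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[The noncommutative John-Nirenberg theorem]{A short proof of
the noncommutative John-Nirenberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{noncommutative martingales; $BMO$; Haagerup $L_p$-spaces;
Cuculescu projections}
\subjclass[2020]{Primary: 46L52; Secondary: 60G46}

\begin{abstract}
We give a direct proof of the John-Nirenberg theorem of Junge and
Musat, in the general non-tracial setting and with the explicit
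constant $4p$. It rests on one stopping argument in the crossed
product, and uses no interpolation theorem and no $L_p$ martingale
inequality.
\end{abstract}

\maketitle

\section{Introduction}

John and Nirenberg \cite{JN} showed that a uniform bound on the mean
oscillation of a function controls all higher moments of the
oscillation. For a filtration $(\F_n)_{n\ge0}$ of a probability space
and $x_n=\mathbb E(x|\F_n)$, their theorem takes the form
\[
 \sup_n\big\|\mathbb E(|x-x_{n-1}|^p\,|\,\F_n)\big\|_\infty^{\frac1p}
 \le Cp\,
 \sup_n\big\|\mathbb E(|x-x_{n-1}|^2\,|\,\F_n)\big\|_\infty^{\frac12},
 \qquad 2<p<\infty
\]
(see \cite{Ga}). It can be proved by stopping the martingale when it
first exceeds a given level. The $n$-th term on the left is the norm
of the map $a\mapsto(x-x_{n-1})a$ from $L_p(\F_n)$ to $L_p$. With this
reading, Junge and Musat \cite{JM} extended the theorem to the
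noncommutative $BMO$ spaces of Pisier and Xu \cite{PX} and Junge and
Xu \cite{JX}. We show here that their result also follows from a short
stopping argument.

Let $\N$ be a von Neumann algebra with a normal faithful state $\phi$,
and let $(\N_n)_{n\ge0}$ be increasing von Neumann subalgebras with
$\phi$-preserving normal conditional expectations $\E_n:\N\to\N_n$.
(Subalgebras with smaller units are also covered, see Remark
\ref{units}.) Let $x=(x_n)_{n\ge0}$ be a martingale, that is,
$x_n\in\N_n$ and $\E_n(x_m)=x_n$ for $n\le m$. Put $x_{-1}=0$ and
$|y|^2=y^*y$. The column norms of $x$ are
\begin{align*}
 \|x\|_{BMO^c}&=\sup_{n\le m}
   \big\|\E_n(|x_m-x_{n-1}|^2)\big\|_\infty^{\frac12},\\
 \|x\|_{BMO^c_p}&=\sup_{n\le m}\
   \sup_{a\in L_p(\N_n),\ \|a\|_p\le1}\|(x_m-x_{n-1})a\|_p,
\end{align*}
where $L_p$ denotes Haagerup's space and the suprema run over both $n$
and $m$. The two-sided norms are
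\begin{align*}
 \|x\|_{BMO}&=\max\{\|x\|_{BMO^c},\|x^*\|_{BMO^c}\},\\
 \|x\|_{BMO_p}&=\max\{\|x\|_{BMO_p^c},\|x^*\|_{BMO_p^c}\}.
\end{align*}
The following is \cite[Theorem 1.1]{JM}, with the value $4$ for the
unspecified universal constant. Linear growth in $p$ is optimal
already for commutative martingales.

\begin{theorem}\label{main}
For every martingale $x$ and every $2<p<\infty$,
\[
 \|x\|_{BMO}\le\|x\|_{BMO_p}\le 4p\,\|x\|_{BMO}.
\]
\end{theorem}

The proof in \cite{JM} extends Musat's interpolation theorem for $BMO$
\cite{Mu} to states. It relies on Kosaki's interpolation theorem, the
noncommutative Doob and Stein inequalities, duality for Hardy spaces,
and Randrianantoanina's optimal orders in the Burkholder-Gundy
inequalities \cite{Ra1}. For traces, Mei \cite{Mei} and Hong and Mei
\cite{HM} found much shorter deductions from interpolation. In
\cite[Section 3.1]{HM} one observes that multiplication by $x-x_n$
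maps $L_\infty(\N_n)$ to $BMO$ and $L_2(\N_n)$ to $L_2$. The
difficulty then lies in interpolating between $L_2$ and $BMO$ with a
constant of order $p$, which is done by duality from the Burkholder
inequalities of \cite{Ra2}.

Stopping arguments are also known in the tracial case. Jiao,
Os\c{e}kowski and Wu \cite{JOW} obtained good-$\lambda$ inequalities
from Cuculescu's projections \cite{Cu}. For a tracial state, these
apply to self-adjoint $BMO$ martingales and cover the multiplier
$a=1$. Hong, Ma and Wang \cite{HMW} used the method to prove a
John-Nirenberg inequality for the column square function. These
arguments compare the projections constructed at different levels,
which need not commute or be ordered.

We work in the crossed product $\R$ of $\N$ by the modular group,
which has a trace $\tau$. We measure the tail of an operator $y$ by
its distance $\rho_s(y)$, in the norm of $L_2(\R,\tau)$, from the ball
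of radius $s$ in $\R$. The theorem follows from three properties of
this distance.
\begin{enumerate}
\item If $y$ has $BMO$ norm at most $1$, then
$\rho_{s+4}(y)\le\frac12\rho_s(y)$. The proof uses Cuculescu's
projections at one level only.
\item The distance is $1$-Lipschitz for the norm of $L_2(\R,\tau)$.
Thus one truncation of the multiplier $a$ replaces the interpolation
theorem.
\item On Haagerup's $L_p(\N)$, it equals a constant times
$s^{1-p/2}\|y\|_p^{p/2}$. Thus one value of $s$ gives the norm
estimate, and no reduction to finite algebras is needed.
\end{enumerate}

What is new is this combination, and the ingredients have known
sources. The $L_2$ estimate for the part removed by Cuculescu's
projections is a variant of the one in \cite[Section 3.2]{JOW} and
\cite{HMW}. The two endpoint bounds for the multiplier are those of
\cite{HM}. The quantity $\rho_s$ is the $E$-functional of
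approximation theory \cite[Chapter 7]{BL}, and (1) is close in spirit
to the rearrangement inequality of Bennett, DeVore and Sharpley
\cite{BDS}. The final absorption is the usual one for good-$\lambda$
inequalities \cite{Bu}. Ricard \cite{Ri} used the inclusion of
$L_p(\N)$ in the weak $L_p$-space of $\R$ to treat type III algebras
in a different problem.

Section 2 fixes notation and states the two standard facts about
Haagerup's construction that we use. Section 3 establishes the
properties of $\rho_s$, and Section 4 contains the proof of Theorem
\ref{main}.

\section{Preliminaries}

Let $\R$ be a von Neumann algebra with a normal semifinite faithful
trace $\tau$. For a $\tau$-measurable operator $y$ and $r\ge0$ we
write
\[
 \|y\|_\tau=\tau(y^*y)^{\frac12}\in[0,\infty],\qquad
 \nu_r(y)=\tau\big(1_{(r,\infty)}(|y|)\big).
\]
The symbol $\|\cdot\|_p$ is reserved for Haagerup's norms, and
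$\|\cdot\|_\infty$ is the operator norm. The distribution function
$\nu$ has the usual properties (see \cite{FK})
\begin{equation}\label{distr}
 \nu_{s+r}(z+b)\le\nu_s(z)+\nu_r(b),\qquad
 \|y\|_\tau^2=\int_0^\infty 2r\,\nu_r(y)\,dr.
\end{equation}
If $\E_k$ is a $\tau$-preserving normal conditional expectation onto a
subalgebra $\R_k$, then for $y\in\R$ and $b\in L_1(\R_k,\tau)$,
\begin{equation}\label{expect}
 \tau(b\,\E_k(y))=\tau(by),\qquad \|\E_k(y)\|_\tau\le\|y\|_\tau.
\end{equation}

We now recall Haagerup's spaces; see \cite{Te} or
\cite[Section 1]{HJX}. Let $\sigma$ be the modular group of $\phi$.
The crossed product $\R=\N\rtimes_\sigma\mathbb R$ is generated by
$\N$ and a unitary group $\lambda(t)$ implementing $\sigma$. It
carries the dual action $\theta$ and a canonical trace $\tau$ with
$\tau\circ\theta_s=e^{-s}\tau$. The space $L_p(\N)$ consists of the
$\tau$-measurable $y$ with $\theta_s(y)=e^{-s/p}y$ for all $s$. The
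space $L_1(\N)$ is identified with $\N_*$ by means of a tracial
functional $\tr$, and the norms $\|y\|_p=\tr(|y|^p)^{1/p}$ satisfy
H\"older's inequality. The density $D$ of $\phi$ satisfies
$D^{it}=\lambda(t)$.

\begin{fact}[{\cite[Lemma 4.8]{FK}}]\label{power}
If $1\le p<\infty$ and $y\in L_p(\N)$, then
$\nu_r(y)=r^{-p}\|y\|_p^p$ for all $r>0$.
\end{fact}

\begin{fact}[{see \cite[Section 2]{JX}, \cite[Section 4]{HJX}}]\label{extend}
The algebras $\R_k=\N_k\rtimes_\sigma\mathbb R$ are increasing
subalgebras of $\R$, and $\E_k$ extends to a $\tau$-preserving normal
conditional expectation $\E_k:\R\to\R_k$. The space $L_p(\N_k)$
consists of the elements of $L_p(\N)$ affiliated with $\R_k$. If
$\psi$ is a normal state on $\N_k$, the density of $\psi\circ\E_k$
lies in $L_1(\N_k)$.
\end{fact}

The extension is explicit. Since $\E_k$ commutes with $\sigma$
\cite{Ta}, the map $\E_k\otimes\mathrm{id}$ on
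$\N\bar\otimes B(L_2(\mathbb R))$ sends $y\lambda(t)$ to
$\E_k(y)\lambda(t)$ for $y\in\N$. Its restriction to $\R$ commutes
with $\theta$, and so preserves the dual weight $\hat\phi$. It then
preserves $\tau=\hat\phi(D^{-1}\,\cdot\,)$, because $D$ is affiliated
with $\R_k$.

\begin{rem}\label{units}
In \cite[Section 3]{JM} the unit of $\N_k$ may be any
$\sigma$-invariant projection $p_k$, with $\E_k(y)=\E_k(p_kyp_k)$. In
that case apply Fact \ref{extend} in the corner
$p_k\R p_k=(p_k\N p_k)\rtimes_\sigma\mathbb R$ and define $\E_k$ on
$\R$ by the same formula. This gives a positive $\R_k$-bimodule
projection onto $\R_k$ satisfying \eqref{expect}, and the proof of
Theorem \ref{main} applies without change.
\end{rem}

\section{Approximation results}

Let $(\R,\tau)$ be semifinite. For a $\tau$-measurable $y$ and $s\ge0$
define
\[
 \rho_s(y)=\inf\{\|y-z\|_\tau:\ z\in\R,\ \|z\|_\infty\le s\}.
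\]
By the triangle inequality,
\begin{equation}\label{lip}
 \rho_s(y)\le\rho_s(y')+\|y-y'\|_\tau.
\end{equation}

\begin{lemma}\label{trunc}
Let $y=u|y|$ be the polar decomposition. The infimum defining
$\rho_s(y)$ is attained at $z=u\min(|y|,s)$, and
\begin{equation}\label{cheb}
 \nu_{s+r}(y)\le r^{-2}\rho_s(y)^2,\qquad r>0.
\end{equation}
If $\R$ is the crossed product, $2<p<\infty$ and $y\in L_p(\N)$, then
for $s>0$,
\begin{equation}\label{rho}
 \rho_s(y)=\kappa_p\,s^{1-\frac p2}\,\|y\|_p^{\frac p2},
 \qquad\text{where }\ \kappa_p=\Big(\frac{2}{(p-1)(p-2)}\Big)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
If $\|z\|_\infty\le s$, then $\nu_{s+r}(y)\le\nu_r(y-z)$ by
\eqref{distr}, and Chebyshev's inequality gives \eqref{cheb}. For
$z=u\min(|y|,s)$ we have $|y-z|=(|y|-s)_+$, so that
$\nu_{s+r}(y)=\nu_r(y-z)$ for all $r>0$. This $z$ is therefore
optimal, and
\[
 \rho_s(y)^2=\int_0^\infty2r\,\nu_{s+r}(y)\,dr.
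\]
For $y\in L_p(\N)$, Fact \ref{power} turns the integral into
\[
 \|y\|_p^p\int_0^\infty 2r(s+r)^{-p}\,dr=\kappa_p^2\,s^{2-p}\,\|y\|_p^p.
 \qedhere
\]
\end{proof}

The next result is the stopping argument. It holds in any semifinite
$(\R,\tau)$, for subalgebras $\R_0\subset\dots\subset\R_m$ with
conditional expectations $\E_k$ satisfying \eqref{expect}.

\begin{prop}\label{halving}
Let $y\in\R_m$, $y_k=\E_k(y)$ and $y_{-1}=0$. Suppose that
\begin{equation}\label{hyp}
 \E_k(|y-y_{k-1}|^2)\le1\quad\text{and}\quad
 \E_k(|(y-y_{k-1})^*|^2)\le1,\qquad 0\le k\le m.
\end{equation}
Then $\rho_{s+4}(y)\le\frac12\rho_s(y)$ for all $s\ge0$.
\end{prop}

\begin{proof}
We have $\E_k(|y-y_{k-1}|^2)=|y_k-y_{k-1}|^2+\E_k(|y-y_k|^2)$, and
likewise for $y^*$. Hence \eqref{hyp} and \eqref{expect} give, for
every projection $e\in\R_k$,
\begin{equation}\label{local}
 \|y_k-y_{k-1}\|_\infty\le1,\qquad
 \|(y-y_k)e\|_\tau^2\le\tau(e),\qquad
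 \|e(y-y_k)\|_\tau^2\le\tau(e).
\end{equation}
Let $y=z+b$ with $\|z\|_\infty\le s$ and $\|b\|_\tau<\infty$. It
suffices to find $g\in\R$ with $\|g\|_\infty\le s+4$ and
$\|y-g\|_\tau\le\frac12\|b\|_\tau$.

\smallskip
\emph{Step 1: stopping at the level $t=s+3$.} We use Cuculescu's
construction, with separate left and right projections. Put
$l_{-1}=r_{-1}=1$. For $k=0,\dots,m$, take the polar decomposition
\[
 w_k:=l_{k-1}y_kr_{k-1}=u_k|w_k|
\]
and set
\begin{gather*}
 f_k=1_{(t,\infty)}(|w_k|),\qquad v_k=u_kf_k,\qquad e_k=v_kv_k^*,\\
 l_k=l_{k-1}-e_k,\qquad r_k=r_{k-1}-f_k.
\end{gather*}
The operators $v_k,e_k,f_k$ belong to $\R_k$, and $v_k^*v_k=f_k$. The
projections $e_k$ and $f_k$ lie under the left and right supports of
$w_k$, so $e_k\le l_{k-1}$ and $f_k\le r_{k-1}$. Thus
\begin{equation}\label{part}
 (e_0,\dots,e_m,l_m)\quad\text{and}\quad(f_0,\dots,f_m,r_m)
\end{equation}
are partitions of $1$ into orthogonal projections. Since
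$e_kw_k=w_kf_k$, we have
\begin{equation}\label{cuc}
 w_k=e_ky_kf_k+l_ky_kr_k,\qquad
 \|l_ky_kr_k\|_\infty\le t,\qquad
 v_k^*y_kf_k=|w_k|f_k\ge tf_k.
\end{equation}
The bound on the jumps in \eqref{local} then gives
\begin{equation}\label{over}
 \|e_ky_kf_k\|_\infty\le\|w_k\|_\infty
 \le\|l_{k-1}y_{k-1}r_{k-1}\|_\infty+1\le t+1.
\end{equation}

\smallskip
\emph{Step 2: the trace of the stopped part.} Let
$\mu=\sum_k\tau(f_k)=\sum_k\tau(e_k)$. Writing $y_k=\E_k(z)+\E_k(b)$,
we see that $\rho_s(w_k)\le\|b\|_\tau$. By \eqref{cheb},
$\tau(f_k)=\nu_{s+3}(w_k)$ is finite, and so is $\mu$. The operator
$v=\sum_kv_k$ is a partial isometry with $\tau(|v|)=\|v\|_\tau^2=\mu$.
By \eqref{cuc} and \eqref{expect},
\[
 t\mu\le\sum_k\tau(v_k^*y_k)=\tau(v^*y)
 \le|\tau(v^*z)|+|\tau(v^*b)|\le s\mu+\sqrt\mu\,\|b\|_\tau.
\]
Since $t-s=3$, this gives $\mu\le\frac19\|b\|_\tau^2$.

\smallskip
\emph{Step 3: the bounded approximation.} Write $y=y_k+(y-y_k)$ and
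use the first identity in \eqref{cuc} to get
\[
 l_{k-1}yr_{k-1}-l_kyr_k
 =e_ky_kf_k+e_k(y-y_k)r_{k-1}+l_k(y-y_k)f_k.
\]
Put $g=l_my_mr_m+\sum_ke_ky_kf_k$. Summing over $k$ and recalling that
$y=y_m$, we obtain
\begin{equation}\label{dec}
 y-g=\sum_{k=0}^me_k(y-y_k)r_{k-1}+\sum_{k=0}^ml_k(y-y_k)f_k.
\end{equation}
View operators as block matrices, with rows and columns given by the
two partitions \eqref{part}. Then $g$ is block diagonal, so
$\|g\|_\infty\le t+1=s+4$ by \eqref{cuc} and \eqref{over}. In
\eqref{dec}, the $k$-th term of the first sum occupies the blocks
$(k,j)$ with $j\ge k$. The $k$-th term of the second sum occupies the
blocks $(i,k)$ with $i>k$. These sets of blocks are pairwise disjoint,
so all the terms are orthogonal in $L_2(\R,\tau)$. By \eqref{local}
and Step 2,
\[
 \|y-g\|_\tau^2\le\sum_k\big(\tau(e_k)+\tau(f_k)\big)=2\mu
 \le\tfrac29\|b\|_\tau^2\le\tfrac14\|b\|_\tau^2.\qedhere
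\]
\end{proof}

\section{Main results}

We now apply the results of Section 3 in the crossed product, with the
filtration given by Fact \ref{extend}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n\le m$ and put $h=x_m-x_{n-1}$.

For the first inequality, let $\psi$ be a normal state on $\N_n$ and
let $d\in L_1(\N_n)$ be the density of $\psi\circ\E_n$. Since
$\tr(d)=1$, H\"older's inequality gives
\[
 \psi(\E_n(h^*h))^{\frac12}=\|hd^{\frac12}\|_2
 =\|hd^{\frac1p}d^{\frac12-\frac1p}\|_2
 \le\|hd^{\frac1p}\|_p\le\|x\|_{BMO_p^c}.
\]
Taking suprema yields $\|x\|_{BMO^c}\le\|x\|_{BMO_p^c}$, and the same
holds for $x^*$.

For the second inequality, assume $\|x\|_{BMO}\le1$ and let
$a\in L_p(\N_n)$ with $\|a\|_p\le1$. By homogeneity and the symmetry
between $x$ and $x^*$, it suffices to prove that $\|ha\|_p\le4p$.
Write $a=u|a|$ and set
\[
 a_0=u\min(|a|,1),\qquad a_1=a-a_0,\qquad y=ha_0.
\]
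Then $a_0$ is a contraction in $\R_n$. By Lemma \ref{trunc}, $a_1$
belongs to $L_2(\R_n,\tau)$ and $\|a_1\|_\tau=\rho_1(a)\le\kappa_p$.
Hence, by \eqref{expect},
\begin{equation}\label{error}
 \|ha-y\|_\tau^2=\tau(a_1a_1^*\,h^*h)
 =\tau\big(a_1a_1^*\,\E_n(h^*h)\big)\le\kappa_p^2.
\end{equation}

We check that $y$ satisfies \eqref{hyp} for the filtration
$\R_n\subset\dots\subset\R_m$. This filtration starts at $n$, so the
convention is $y_{n-1}=0$. For $n\le k\le m$ we have
$y_k=(x_k-x_{n-1})a_0$ and $y-y_{k-1}=h_ka_0$, where
$h_k=x_m-x_{k-1}$. As required,
\[
 \E_k(a_0^*h_k^*h_ka_0)=a_0^*\,\E_k(h_k^*h_k)\,a_0\le1,\qquad
 \E_k(h_ka_0a_0^*h_k^*)\le\E_k(h_kh_k^*)\le1.
\]
Proposition \ref{halving}, together with \eqref{lip} and
\eqref{error}, now gives
\[
 \rho_{s+4}(ha)\le\rho_{s+4}(y)+\kappa_p
 \le\tfrac12\rho_s(y)+\kappa_p
 \le\tfrac12\rho_s(ha)+\tfrac32\kappa_p.
\]
Since $h$ is bounded, $ha\in L_p(\N)$. By \eqref{rho}, all these terms
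are finite for $s>0$, and
\[
 \Big((s+4)^{1-\frac p2}-\tfrac12\,s^{1-\frac p2}\Big)
 \|ha\|_p^{\frac p2}\le\tfrac32.
\]
Take $s=4p$. By convexity,
$(1+\frac1p)^{1-\frac p2}\ge1+\frac1p(1-\frac p2)=\frac12+\frac1p$.
The bracket is therefore at least
$\frac1p\,s^{1-\frac p2}=4s^{-\frac p2}$. It follows that
$\|ha\|_p^{p/2}\le\frac38\,s^{p/2}$, and so $\|ha\|_p\le s=4p$.
\end{proof}

\begin{rem}
In Step 3 of Proposition \ref{halving}, the row condition controls the
first sum in \eqref{dec} and the column condition controls the second.
Both are needed for Theorem \ref{main}, by the example in
\cite[Remark 3.20]{JM}.
\end{rem}

\begin{rem}
If $\phi$ is a trace, Proposition \ref{halving} can also be applied
with $(\R,\tau)=(\N,\phi)$. Let $\|x\|_{BMO}\le1$, let $e\in\N_n$ be a
projection and put $y=(x_m-x_{n-1})e$. As above, $y$ satisfies
\eqref{hyp}, and $\rho_0(y)^2\le\phi(e)$. Iterating the proposition
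and using \eqref{cheb}, we get
\[
 \phi\big(1_{(4j+1,\infty)}(|(x_m-x_{n-1})e|)\big)\le4^{-j}\phi(e),
 \qquad j=0,1,2,\dots
\]
This recovers the distributional inequality of Hong and Mei \cite{HM},
with explicit constants.
\end{rem}

\begin{rem}
Junge and Musat give two applications of Theorem \ref{main}: a version
for intervals, and a large deviation inequality for states. Their
derivations from the theorem are in \cite[Section 4]{JM}, and we do
not repeat them.
\end{rem}

\end{document}
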